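\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Dhat{{\hat\Delta}}
\newcommand\D{{\mathcal D}}
\newcommand\E{{\mathcal E}}
\newcommand\F{{\mathcal F}}
\newcommand\U{{\mathcal U}}
\newcommand\g{{\mathfrak g}}
\newcommand\Clg{\operatorname{Cl}({\mathfrak g})}
\newcommand\SU{\operatorname{SU}}
\newcommand\add{{\widetilde{\operatorname{ad}}}}
\newcommand\C{{\mathbb C}}
\newcommand\Sp{{\mathbb S}}

\begin{document}

\title[The quantum Dirac operator defines a spectral triple]
{A short proof that the quantum Dirac operator defines a spectral triple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neshveyev and Tuset proved that conjugating the Dirac operator of a
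simply connected simple compact Lie group $G$ by a unitary Drinfeld twist
gives an equivariant spectral triple on $G_q$, $0<q<1$. We give a short
proof of their theorem. Boundedness of the commutators follows from one
application of the fundamental theorem of calculus and one linear relation
between Casimir operators. The Clifford algebra plays no role in the
estimate, which is valid for every bi-invariant operator with bounded
commutators. For the Dirac operator the argument also shows that the norm
of the commutator with a unitary corepresentation does not depend on~$q$.
\end{abstract}


\maketitle

\section*{Introduction}

The commutator of a Dirac operator with a smooth function is Clifford
multiplication by the differential, and is therefore bounded. In Connes'
notion of a spectral triple~\cite{Co} this observation becomes an axiom.
For quantum groups it is a troublesome one, since the natural
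$q$-analogues of vector fields obey only a twisted Leibniz rule.

Connes and Landi~\cite{CL} proposed to deform the algebra while keeping
the classical spectrum. Equivariant spectral triples in this spirit were
found on $\SU_q(2)$ by Chakraborty and Pal~\cite{CP} and by D\c{a}browski
et al~\cite{DLSSV}. The case of an arbitrary simply connected simple
compact group $G$ was settled by Neshveyev and Tuset~\cite{NT1}. They
conjugate the classical Dirac operator by a unitary Drinfeld twist and
prove that the resulting operator $D_q$ defines an equivariant spectral
triple on $G_q$ whose parity is that of $\dim G$. Later they showed that
this triple is independent of all choices up to unitary
equivalence~\cite{NT3} and identified its K-homology class~\cite{NT4};
for examples see~\cite{H}.

The difficulty in the theorem is boundedness of the commutators. The only
proof we know of is the original one, whose estimates are used again
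in~\cite{NT4}. It first reduces the problem to a commutator with the
Knizhnik--Zamolodchikov (KZ) associator. Three commutation relations of
Gaudin type are then established in the spin representation, using the
fact, due to Kostant, that the Casimir acts there as a scalar. Finally the
associator is written as a limit of products of three unitaries, and these
are estimated separately, the middle one by solving an inhomogeneous
KZ-equation.

The aim of this note is to prove the theorem without these relations and
estimates. The classical commutator is, up to a unitary, the difference
$P-Q$ of two operators on a triple tensor product, and the quantum one is
$P-\Phi^*Q\Phi$, where $\Phi$ is the associator. The KZ-equation can be
written so that $P$ commutes with its residue at $0$ and $Q$ with its
residue at $1$. This alone gives an exact integral formula for
$P-\Phi^*Q\Phi$ in terms of $P-Q$ and the commutator of $P-Q$ with the sum
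of the residues. Modulo operators commuting with $P$ and $Q$, that sum
does not involve the middle tensor factor, which is the only one that
grows. Hence the quantum commutator is bounded because the classical one
is.

Two ideas are taken from~\cite{NT1}. One is the reduction to the
associator, which we rederive in matrix form. The other is to follow a
linear family of operators along the KZ-flow: for the Dirac operator our
path $(1-x)P+xQ$ is, up to a sign and a constant term, the family in
\cite[Lemma~3.5]{NT1}. There it is shown to commute with the coefficient
of the KZ-equation. Our point is that this commutator need not vanish. For
formal reasons it is independent of $x$ and bounded, whatever invariant
operator with bounded commutators one starts from. Differentiating the
conjugated family, rather than its commutator with a solution, then
handles the whole interval and both singular points at once.

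\section{Associator and twist}

Fix $q\in(0,1)$ and put $\hbar=\frac{\log q}{\pi i}$, a purely imaginary
number. For self-adjoint operators $A$ and $B$ on a finite dimensional
Hilbert space the KZ-equation is
\begin{equation}\label{eKZ}
\Psi'(x)=\hbar H(x)\Psi(x),\qquad H(x)=\frac{A}{x}+\frac{B}{x-1},
\qquad 0<x<1.
\end{equation}
The residues $\hbar A$ and $\hbar B$ have imaginary spectra, so there are
no resonances, and the Frobenius method gives operator valued solutions
such that
\begin{equation}\label{eAs}
\Psi_0(x)=(1+o(1))x^{\hbar A}\ \ (x\to0),\qquad
\Psi_1(x)=(1+o(1))(1-x)^{\hbar B}\ \ (x\to1).
\end{equation}
As $\hbar H(x)$ is skew-adjoint, $\Psi^*\tilde\Psi$ is constant for any
two solutions $\Psi$ and $\tilde\Psi$. Passing to the end points we see
that $\Psi_0$ and $\Psi_1$ are unitary and are determined by \eqref{eAs}.
Drinfeld's associator~\cite{Dr} is the constant unitary
$\Phi(A,B)=\Psi_1^*\Psi_0$.

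If $Z$ and $Z'$ are self-adjoint and commute with each other and with $A$
and $B$, then
\begin{equation}\label{eShift}
\Phi(A+Z,B+Z')=\Phi(A,B),
\end{equation}
since both solutions get multiplied on the left by the unitary
$x^{\hbar Z}(1-x)^{\hbar Z'}$.

The next lemma contains all the analysis we need.

\begin{lemma}\label{lInt}
Suppose $P$ commutes with $A$ and $Q$ commutes with $B$. Put $Y=P-Q$ and
$\Phi=\Phi(A,B)$. Then
$$
P-\Phi^*Q\Phi=\int_0^1\Psi_0(x)^*\big(Y+\hbar[Y,A+B]\big)\Psi_0(x)\,dx.
$$
\end{lemma}

\begin{proof}
Let $X(x)=(1-x)P+xQ$. Then $[X,A]=x[Q,A]$ and $[X,B]=(1-x)[P,B]$, so the
poles of $H$ cancel:
$$
[X,H]=[Q,A]-[P,B]=-[Y,A+B].
$$
By \eqref{eKZ} it follows that
$$
(\Psi_0^*X\Psi_0)'=\Psi_0^*\big(X'+\hbar[X,H]\big)\Psi_0
=-\Psi_0^*\big(Y+\hbar[Y,A+B]\big)\Psi_0.
$$
The unitaries $x^{\hbar A}$ and $(1-x)^{\hbar B}$ commute with $P$ and
$Q$, respectively. So by \eqref{eAs} and $\Psi_0=\Psi_1\Phi$, the function
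$\Psi_0^*X\Psi_0$ tends to $P$ as $x\to0$ and to $\Phi^*Q\Phi$ as $x\to1$.
Now integrate.
\end{proof}

From now on $G$ is a simple and simply connected compact Lie group, and
$\g$ is the complexification of its Lie algebra. We write
$(\pi_\lambda,V_\lambda)$ for the irreducible unitary representations of
$G$, and
$$
\U(G^n)=\prod_{\lambda_1,\dots,\lambda_n}
B(V_{\lambda_1}\otimes\dots\otimes V_{\lambda_n}).
$$
Let $\Dhat\colon\U(G)\to\U(G^2)$ be the coproduct. Normalize the invariant
form on $\g$ so that short roots have squared length $2$, and choose a
basis $\{x_k\}_k$ of the real Lie algebra with $(x_k,x_l)=-\delta_{kl}$.
Put
$$
C=-\sum_kx_k^2,\qquad t=-\sum_kx_k\otimes x_k.
$$
For $I\subset\{1,2,3\}$ let $C_I\in\U(G^3)$ be the Casimir of the diagonal
action on the factors in $I$. Thus
$$
C_I=\sum_{i\in I}C_i+2\sum_{i,j\in I,\ i<j}t_{ij}.
$$
The elements $C_i$ are central, so by \eqref{eShift} the associator
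$\Phi_{KZ}=\Phi(t_{12},t_{23})\in\U(G^3)$ can also be written as
\begin{equation}\label{eCas1}
\Phi_{KZ}=\Phi\big(\tfrac12C_{12},\tfrac12C_{23}\big).
\end{equation}
The sum of the two arguments is
\begin{equation}\label{eCas2}
\tfrac12C_{12}+\tfrac12C_{23}=\tfrac12(C_{123}+C_2)-t_{13}.
\end{equation}

Let $\C[G_q]$ be the Hopf $*$-algebra of regular functions on the
$q$-deformation of $G$, with coproduct $\Delta_q$ and antipode $S$. Its
dual $\U(G_q)$ is a product of matrix algebras indexed by the same highest
weights as $\U(G)$, and has coproduct
$\Dhat_q(\omega)(a\otimes b)=\omega(ab)$. A \emph{unitary Drinfeld twist}
consists of a $*$-isomorphism $\varphi\colon\U(G_q)\to\U(G)$ respecting
the indexing, and a unitary $\F\in\U(G^2)$. We identify the two algebras
by means of $\varphi$. The twist is then required to satisfy
\begin{equation}\label{eTwist}
\Dhat_q=\F\Dhat(\cdot)\F^{-1},\qquad
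\F_{12}\F_{12,3}=\F_{23}\F_{1,23}\Phi_{KZ},
\end{equation}
where $\F_{12,3}=(\Dhat\otimes\iota)(\F)$ and
$\F_{1,23}=(\iota\otimes\Dhat)(\F)$. The definition in~\cite{NT1} includes
two further conditions, on the counit and on the $R$-matrix, which we
shall not use. We fix an arbitrary pair $(\varphi,\F)$ as above.

\begin{remark}
The twist is part of the data of the theorem, so its existence does not
enter the proof. For completeness we recall where it comes from. The
Kazhdan--Lusztig theorem~\cite{KL}, see also~\cite{NT2}, provides an
algebra isomorphism $\varphi$ and an invertible $\E\in\U(G^2)$ satisfying
\eqref{eTwist}. Following \cite[Theorem~1.1]{NT1}, conjugate $\varphi$ by
an invertible $v$ to make it $*$-preserving, and replace $\E$ by
$(v\otimes v)\E\Dhat(v)^{-1}$. This preserves \eqref{eTwist}, as
$\Phi_{KZ}$ is $G$-invariant. Taking adjoints in the first identity shows
that $|\E|$ commutes with the image of $\Dhat$. So the unitary part $\F$
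of $\E$ satisfies the first identity, while $\F_{12}\F_{12,3}$ and
$\F_{23}\F_{1,23}$ are the unitary parts of $\E_{12}\E_{12,3}$ and
$\E_{23}\E_{1,23}$. Since $\Phi_{KZ}$ is unitary, $\F$ satisfies the
second identity too.
\end{remark}

\section{Quantum Dirac operator}

Let $L^2(G_q)$ be the completion of $\C[G_q]$ with respect to the Haar
state, with $\C[G_q]$ acting by left multiplication. The right and left
regular representations are given on $a\in\C[G_q]$ by
$$
\partial_q(\omega)a=(\iota\otimes\omega)\Delta_q(a),\qquad
\hat\pi_q(\omega)a=(\omega S^{-1}\otimes\iota)\Delta_q(a).
$$
They commute by coassociativity. The orthogonality relations give a
unitary identification
\begin{equation}\label{ePW}
L^2(G_q)=\bigoplus_\lambda\bar V_\lambda\otimes V_\lambda,\qquad
\partial_q(\omega)=\bigoplus_\lambda1\otimes\pi_\lambda(\omega),
\end{equation}
under which $\C[G_q]$ is the algebraic direct sum. The same holds for
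$L^2(G)$ and its right regular representation $\partial$.

Let $\sigma$ be a unitary representation of $G$ on a finite dimensional
space $W$. We call a self-adjoint element $\D\in\U(G)\otimes B(W)$
\emph{invariant} if it commutes with $(\iota\otimes\sigma)\Dhat(\omega)$
for all $\omega\in\U(G)$. For such an element put
$$
\D_q=(\iota\otimes\sigma)(\F)\,\D\,(\iota\otimes\sigma)(\F)^*,\qquad
D=(\partial\otimes\iota)(\D),\qquad
D_q=(\partial_q\otimes\iota)(\D_q).
$$
The operators $D$ and $D_q$ are defined on $\C[G]\otimes W$ and
$\C[G_q]\otimes W$, and we use the same symbols for their closures.

The main example is the following. Let $\gamma\colon\g\to\Clg$ be the
embedding into the complex Clifford algebra, with $\gamma(x)^2=(x,x)$ and
$\gamma(x_k)^*=-\gamma(x_k)$, and let
$\add(x)=\frac14\sum_k\gamma(x_k)\gamma([x,x_k])$. Choose an irreducible
$*$-representation $s$ of $\Clg$ on a space $\Sp$, and take
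\begin{equation}\label{eDirac}
W=\Sp,\quad\sigma=s\,\add,\quad
\D=\sum_k\Big(x_k\otimes s\gamma(x_k)
+\tfrac12\otimes s\big(\gamma(x_k)\add(x_k)\big)\Big).
\end{equation}
This element is invariant, because $t$ is invariant and the maps $\gamma$
and $\add$ are equivariant. Here $D$ is the Dirac operator of the
bi-invariant metric on $G$, and $D_q$ is the \emph{quantum Dirac operator}
of~\cite{NT1}.

The translation actions of $G_q$ on itself are implemented on
$L^2(G_q)\otimes W$ by the representations $\hat\pi_q\otimes1$ and
$(\partial_q\otimes\sigma)\Dhat_q$. As in~\cite{NT1}, an operator is
\emph{equivariant} if it commutes with both.

\begin{proposition}\label{pFormal}
For any invariant $\D$ the operator $D_q$ is self-adjoint, unitarily
equivalent to $D$, and equivariant. If $\chi\in B(W)$ commutes with
$\sigma$ and $1\otimes\chi$ anticommutes with $\D$, then $1\otimes\chi$
anticommutes with $D_q$.
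\end{proposition}

\begin{proof}
By \eqref{ePW} both $D$ and $D_q$ are direct sums of self-adjoint
matrices, and the unitary
$\bigoplus_\lambda1\otimes(\pi_\lambda\otimes\sigma)(\F)$ carries one to
the other. The operator $D_q$ commutes with $\hat\pi_q\otimes1$ because
$\partial_q$ commutes with $\hat\pi_q$. Conjugating the invariance
condition by $(\iota\otimes\sigma)(\F)$, we see from \eqref{eTwist} that
$\D_q$ commutes with the image of $(\iota\otimes\sigma)\Dhat_q$. The last
claim holds since $1\otimes\chi$ commutes with $(\iota\otimes\sigma)(\F)$.
\end{proof}

\section{Bounded commutators}

Fix an invariant element $\D$ and a unitary representation $\pi$ of $G$ on
a finite dimensional space $V$. Let $u\in B(V)\otimes\C[G]$ and
$u_q\in B(V)\otimes\C[G_q]$ be the corresponding unitary
corepresentations, so that
$$
(\iota\otimes\omega)(u)=(\iota\otimes\omega)(u_q)=\pi(\omega)
\quad\text{for all}\ \ \omega\in\U(G)=\U(G_q).
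$$
We let them act on $V\otimes L^2(G)\otimes W$ and
$V\otimes L^2(G_q)\otimes W$. Commutators are taken on the algebraic
domains, and their norms are allowed to be infinite.

Denote by $P_\lambda$, $Q_\lambda$ and $\Phi_\lambda$ the operators on
$V\otimes V_\lambda\otimes W$ defined by $(\Dhat\otimes\iota)(\D)$,
$1\otimes\D$ and $\Phi_{KZ}$, respectively. The following is a matrix
version of \cite[Proposition~3.1]{NT1}.

\begin{lemma}\label{lComm}
We have
$$
\|[1\otimes D,u]\|=\sup_\lambda\|P_\lambda-Q_\lambda\|,\qquad
\|[1\otimes D_q,u_q]\|
=\sup_\lambda\|P_\lambda-\Phi_\lambda^*Q_\lambda\Phi_\lambda\|.
$$
\end{lemma}

\begin{proof}
Let $u_{ij}$ be the entries of $u_q$. For $b\in\C[G_q]$ we have, in
Sweedler's notation,
$\partial_q(\omega)(u_{ij}b)
=\sum_ku_{ik}b_{(0)}\,\omega(u_{kj}b_{(1)})$. In matrix form this reads
$$
(1\otimes\partial_q(\omega))u_q
=u_q\,(\pi\otimes\partial_q)\Dhat_q(\omega),
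$$
whence
$$
[1\otimes D_q,u_q]=u_q\,(\pi\otimes\partial_q\otimes\iota)
\big((\Dhat_q\otimes\iota)(\D_q)-1\otimes\D_q\big).
$$
As $u_q$ is unitary, by \eqref{ePW} the norm of the commutator is the
supremum over $\lambda$ of the norms of
$(\Dhat_q\otimes\iota)(\D_q)-1\otimes\D_q$ on
$V\otimes V_\lambda\otimes W$. The same computation for $G$ gives the
first formula.

Now let $U$ be the unitary $\F_{12}\F_{12,3}$ acting on
$V\otimes V_\lambda\otimes W$. By invariance $Q_\lambda$ commutes with
$\F_{1,23}$. Hence by \eqref{eTwist}, on this space,
\begin{align*}
(\Dhat_q\otimes\iota)(\D_q)&=UP_\lambda U^*,\\
1\otimes\D_q&=(\F_{23}\F_{1,23})Q_\lambda(\F_{23}\F_{1,23})^*
=U\Phi_\lambda^*Q_\lambda\Phi_\lambda U^*,
\end{align*}
and the second formula follows.
\end{proof}

\begin{proposition}\label{pEst}
We have
$$
\|[1\otimes D_q,u_q]\|\le
\big(1+2|\hbar|\,\|(\pi\otimes\sigma)(t)\|\big)\,\|[1\otimes D,u]\|.
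$$
\end{proposition}

\begin{proof}
Fix $\lambda$ and work on $V\otimes V_\lambda\otimes W$. Put
$A=\frac12C_{12}$, $B=\frac12C_{23}$ and $Y=P_\lambda-Q_\lambda$. Then
$\Phi_\lambda=\Phi(A,B)$ by \eqref{eCas1}. The operator $P_\lambda$
commutes with $A$ because $C$ is central, and $Q_\lambda$ commutes with
$B$ because $\D$ is invariant. Both commute with the diagonal action of
$G$, hence with $C_{123}$, while $C_2$ is a scalar. So
$[Y,A+B]=[t_{13},Y]$ by \eqref{eCas2}, and Lemma~\ref{lInt} gives
\begin{equation}\label{eMain}
P_\lambda-\Phi_\lambda^*Q_\lambda\Phi_\lambda
=\int_0^1\Psi_0(x)^*\big(Y+\hbar[t_{13},Y]\big)\Psi_0(x)\,dx.
\end{equation}
Here $\Psi_0(x)$ is unitary, and $\|t_{13}\|=\|(\pi\otimes\sigma)(t)\|$
does not depend on $\lambda$. Take norms and apply Lemma~\ref{lComm}.
\end{proof}

We arrive at the theorem of Neshveyev and Tuset
\cite[Theorem~3.7]{NT1}, together with an extension of it.

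\begin{theorem}
For every unitary Drinfeld twist the quantum Dirac operator gives an
equivariant spectral triple
$$
(\C[G_q],L^2(G_q)\otimes\Sp,D_q).
$$
It is isospectral to the classical triple, and it is even or odd according
as $\dim G$ is even or odd.

More generally, if $\D\in\U(G)\otimes B(W)$ is any invariant element such
that $(\C[G],L^2(G)\otimes W,D)$ is a spectral triple, then
$(\C[G_q],L^2(G_q)\otimes W,D_q)$ is an equivariant spectral triple with
the same spectrum, counted with multiplicities.
\end{theorem}

\begin{proof}
We start with the general statement. By Proposition~\ref{pFormal} the
operator $D_q$ is self-adjoint, equivariant and unitarily equivalent to
$D$, so it has compact resolvent. As $\pi$ varies, the entries of $u_q$
span $\C[G_q]$. By Proposition~\ref{pEst}, every $a\in\C[G_q]$ therefore
has bounded commutator with $D_q$ on the core $\C[G_q]\otimes W$. Since
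$a$ is bounded and preserves this core, it preserves the domain of $D_q$.

This applies to \eqref{eDirac}. Indeed, the classical Dirac operator has
compact resolvent by ellipticity, and
\begin{equation}\label{eY}
P_\lambda-Q_\lambda=\sum_k\pi(x_k)\otimes1\otimes s\gamma(x_k)
\end{equation}
has norm independent of $\lambda$.

In odd dimensions no grading is required. If $\dim G=2m$, then
$\chi=i^m s(\gamma(x_1)\cdots\gamma(x_{2m}))$ is a self-adjoint unitary
that commutes with the even part of $s(\Clg)$ and anticommutes with the
odd part. Since $\add$ takes even values and $\D$ is odd,
Proposition~\ref{pFormal} shows that $1\otimes\chi$ anticommutes with
$D_q$. It commutes with $\C[G_q]$ and with the two representations
implementing the translations, so it is the required grading.
\end{proof}

\begin{remark}\mbox{\ }\newline
(i) For the Dirac operator one can compute the norm exactly, by bringing
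in Kostant's theorem~\cite{Ko} that $s\,\add$ is a multiple of an
irreducible representation. The operator $Y$ in \eqref{eY} commutes with
$C_1$ and $C_{13}$, and now also with the scalar $C_3$. So it commutes
with $t_{13}$, and \eqref{eMain} exhibits
$P_\lambda-\Phi_\lambda^*Q_\lambda\Phi_\lambda$ as an average of unitary
conjugates of $Y$. Its norm is thus at most $\|Y\|$, with equality for
$\lambda=0$, when $\Phi_\lambda=1$. Therefore
$$
\|[1\otimes D_q,u_q]\|=\|[1\otimes D,u]\|
=\Big\|\sum_k\pi(x_k)\otimes s\gamma(x_k)\Big\|
$$
for all $q\in(0,1)$. The estimates in~\cite{NT1} give the upper bound
$7\|Y\|$.

\noindent
(ii) The general statement covers every bi-invariant symmetric elliptic
differential operator of order one on the bundle $G\times W$. Among these
are the Dirac operators defined by the other connections considered
in~\cite{NT1}. Another example is the Hodge--de Rham operator $d+d^*$, for
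which $W=\Lambda\g^*$ and $\sigma(C)$ is not a scalar.
\end{remark}

\end{document}
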